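\documentclass{article}
\usepackage[text={155mm,220mm},centering]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{natbib}
\usepackage[title,toc]{appendix}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\def\bbR{\mathbb{R}}
\def\dH{d_{\mathcal{H}}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\extr}{extr}
\DeclareMathOperator{\spn}{span}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\ip}[1]{\left\langle#1\right\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\title{Determining Convex Polytopes by Two Successive X-Rays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
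We study the recovery of a convex polytope in $\bbR^d$ from parallel X-rays, where each direction may be chosen after the earlier X-rays have been seen. Gardner and Gritzmann proved in 1994 that two X-rays suffice when $d=3$, and left the higher dimensions open. We prove that two suffice for every $d\geq 3$, which is optimal. The first direction is arbitrary, and the second only has to avoid finitely many planes that can be read from the first X-ray. The polytope is then determined among all convex bodies, with Lipschitz stability in the Hausdorff metric. It can also be reconstructed by linear programming, in time polynomial in the size of the two X-rays.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

The X-ray of a convex body in a given direction records the length of every chord parallel to that direction. \citet{hammer1963} asked how many such pictures are needed to recover the body, and the question has become one of the main themes of geometric tomography \citep{gardner2006}. It has a practical side as well. In electron tomography, for instance, one wishes to reconstruct a faceted crystal from few projections, and methods that exploit convexity have been used for this purpose \citep{alpers2013}.

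The answer depends on how the directions are chosen. They may be fixed in advance, chosen with full knowledge of the body, or chosen one at a time in the light of the pictures already taken. The last setting, called \textit{successive determination}, describes an experimenter who does not know the object but controls the instrument. \citet{es1988} showed that convex polygons require three successive X-rays and that three are enough. \citet{gg1994} found that the problem needs less data in space: two successive X-rays determine every convex polytope in $\bbR^3$. They also proved that two X-rays suffice in all dimensions $d\geq3$ if the directions may depend on the polytope itself. This leaves a natural question: \textit{do two successive X-rays determine every convex polytope in $\bbR^d$ when $d\geq 4$?} To our knowledge it has remained open, the number being known only to be two or three.

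The difficulty is that an X-ray does not say where the vertices are. It is the difference of the two functions whose graphs form the top and the bottom of the polytope. A corner of its graph may come from a vertex, but it may also come from an upper face passing over a lower face, and the two cases can look exactly alike. The first X-ray confines the vertices to finitely many parallel lines, and so does the second. Intersecting the two families gives a finite list of candidates, but does not tell us which of them are vertices.

The aim of this paper is to answer the question affirmatively in all dimensions. We make no attempt to classify the corners of an X-ray. Instead we compare two polytopes with the same X-ray at a place where one of them rises farthest above the other. There the first must have a vertex on its top and the second a vertex on its bottom, and a suitable choice of the second direction makes this impossible. The argument is short, and with more work it also yields a stability estimate and an algorithm.

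Our contributions are as follows.
\begin{itemize}
\item[(i)] A proof that exactly two successive X-rays are needed to determine convex polytopes in $\bbR^d$, for every $d\geq3$ (Theorem \ref{thm:main}).
\item[(ii)] A linear bound on the Hausdorff distance from the polytope to an arbitrary convex body, in terms of the discrepancy between their two X-rays (Theorem \ref{thm:stability}).
\item[(iii)] An exact reconstruction algorithm whose running time is polynomial in the size of the data, with the dimension as part of the input (Theorem \ref{thm:algorithm}).
\end{itemize}
We are not aware of earlier versions of (ii) or (iii), even for $d=3$.

Section \ref{sec:prelim} defines the problem and reviews earlier work. Section \ref{sec:geometry} describes what one X-ray reveals about a polytope. Sections \ref{sec:main}, \ref{sec:stability} and \ref{sec:algorithm} treat uniqueness, stability and reconstruction in turn, and Section \ref{sec:conclusion} concludes. Proofs omitted from the main text are given in full in the Appendix.

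\subsection*{Notations:}
We write $[n]=\{1,\dots,n\}$. The Euclidean norm and inner product are $\norm{\cdot}$ and $\ip{\cdot,\cdot}$, and $B(z,r)$ is the closed ball with center $z$ and radius $r$. A \textit{convex body} is a compact convex subset of $\bbR^d$ with non-empty interior. A \textit{polytope} is a convex body with finitely many extreme points, which are called its vertices. The convex hull of $A$ is $\conv A$, the set of extreme points of $K$ is $\extr K$, and $\dH$ is the Hausdorff metric. A \textit{direction} is a non-zero vector $w\in\bbR^d$, and $\pi_w$ is the orthogonal projection onto the hyperplane $w^\perp$.

\section{Preliminaries}\label{sec:prelim}

This section fixes the definitions and states the known results with which ours should be compared. The general reference is \citet[Chapters 1 and 2]{gardner2006}.

\subsection{X-rays and Steiner symmetrals}

Given a direction $w$, a convex body $K$ can be written as
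$$K=\{x+tw:\ x\in\pi_wK,\ g_K(x)\leq t\leq f_K(x)\},$$
where the \textit{top} $f_K$ is concave and the \textit{bottom} $g_K$ is convex. The direction to which $f_K$ and $g_K$ refer will be clear from the context. If $K$ is a polytope, then $f_K$ is a minimum, and $g_K$ a maximum, of finitely many affine functions.

\begin{definition}
The X-ray of $K$ in the direction $w$ is the function $X_wK$ on $w^\perp$ that equals $f_K-g_K$ on $\pi_wK$ and vanishes elsewhere. The Steiner symmetral of $K$ is
$$S_wK=\{x+tw:\ x\in\pi_wK,\ |t|\leq X_wK(x)/2\}.$$
\end{definition}

Chord lengths are thus measured in units of $\norm{w}$, which keeps rational data rational. The symmetral is a convex body, and it is a polytope whenever $K$ is. It carries the same information as the X-ray. Indeed, if $X_wK=X_wK'$ almost everywhere, then the convex bodies $S_wK$ and $S_wK'$ differ by a null set and so coincide. In that case $\pi_wK=\pi_wK'$ and the X-rays agree everywhere.

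\subsection{Three ways of choosing directions}

\begin{definition}
A class of convex bodies is successively determined by $m$ X-rays if there is a rule for choosing directions $w_1,\dots,w_m$, with $w_j$ depending only on the X-rays in the directions $w_1,\dots,w_{j-1}$, such that each body in the class is the only one in the class having its $m$ resulting X-rays.
\end{definition}

If the directions must be fixed in advance, one speaks of \textit{determination}. If they may depend on the body in any way, one speaks of \textit{verification}. Successive determination lies between the two.

For determination, \citet{gm1980} proved that certain sets of four directions distinguish all planar convex bodies, while no set of three does. Applied to planar sections, this shows that four coplanar directions suffice in any dimension. For verification, \citet{giering1962} showed that three X-rays suffice for a planar convex body. \citet{gg1994} proved that a polytope in $\bbR^d$ is verified by $\lfloor d/(d-k)\rfloor+1$ X-rays of dimension $k$, which record the volumes of all sections parallel to a $k$-dimensional subspace. For ordinary X-rays ($k=1$) and $d\geq3$, this number is two.

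For successive determination of polytopes, the exact number is three when $d=2$ \citep{es1988} and two when $d=3$ \citep{gg1994}. Three X-rays are easily seen to suffice in every dimension, by the same reasoning as in the plane: two X-rays leave finitely many possible polytopes, and a generic third one tells them apart. Successive determination of finite sets was studied by \citet{gg1997}.

Stability and reconstruction have been studied mainly in the plane. \citet{volcic1984} proved that the Gardner--McMullen problem is well posed, and \citet{longinetti1985} obtained stability estimates for planar convex bodies. \citet{gk2007} gave a strongly consistent algorithm, based on a non-linear least squares problem, for noisy X-rays in four suitable directions.

\section{Geometry of a Single X-Ray}\label{sec:geometry}

\subsection{Nodes and admissible directions}

\begin{definition}
Suppose that $S_wK$ is a polytope. The points of the finite set $\pi_w(\extr S_wK)$ are called the nodes of the X-ray $X_wK$.
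\end{definition}

The next lemma says that vertices lie over nodes. This fact is standard and is the starting point of the earlier work \citep{es1988,gg1994}. We include a proof because we also need part (a).

\begin{lemma}\label{lem:nodes}
Let $K$ be a convex body such that $S_wK$ is a polytope, and let $x_1,\dots,x_N$ be the nodes of $X_wK$.
\begin{enumerate}[label=(\alph*)]
\item Every $x\in\pi_wK$ is a convex combination $\sum_i\lambda_ix_i$ with $X_wK(x)=\sum_i\lambda_iX_wK(x_i)$.
\item $K=\conv\{x_i+f_K(x_i)w,\ x_i+g_K(x_i)w:\ i\in[N]\}$. In particular, $K$ is a polytope whose vertices lie on the lines $x_i+\bbR w$.
\end{enumerate}
\end{lemma}

A node need not carry a vertex, and the X-ray does not reveal whether it does.

\begin{example}\label{ex:false}
In $\bbR^3$, with coordinates $(x,y,t)$ and $w=(0,0,1)$, consider the pyramid $\{0\leq t\leq 1-|x|-|y|\}$ and the tetrahedron $\{|y|-1\leq t\leq-|x|\}$. Both have the X-ray $\max\{0,1-|x|-|y|\}$, of which the origin is a node. The apex of the pyramid lies over this node. The tetrahedron has no vertex there, only an upper edge passing over a lower one.
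\end{example}

We now specify how the second direction is chosen.

\begin{definition}\label{def:admissible}
Let $P$ be a polytope, $u$ a direction, and $x_1,\dots,x_N$ the nodes of $X_uP$. Put
$$\Lambda=\bigcup_{i\in[N]}(x_i+\bbR u).$$
A direction $v$ is admissible for $X_uP$ if $v\notin\spn\{u,x_i-x_j\}$ for all $i,j\in[N]$.
\end{definition}

Both $\Lambda$ and the set of admissible directions depend on $P$ only through $X_uP$. When $d\geq3$, finitely many two-dimensional subspaces form a null set, so almost every direction is admissible. The difference of two points of $\Lambda$ lies in one of these subspaces, and for admissible $v$ the linear map $\pi_v$ is injective on each of them. Hence there is $\kappa>0$ such that
\begin{equation}\label{eq:separate}
\norm{\pi_vz-\pi_vz'}\geq\kappa\norm{z-z'}\qquad\text{for all }z,z'\in\Lambda.
\end{equation}
In particular, a line parallel to $v$ meets $\Lambda$ at most once. Choosing a later direction so as to separate the possible positions of points is a familiar device in successive determination \citep{es1988,gg1994,gg1997}. What has to be shown is that nothing more is needed, in spite of Example \ref{ex:false}.

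\subsection{Polytopes that share an X-ray}

In this subsection, tops and bottoms refer to an arbitrary direction $v$.

\begin{definition}
Let $P$ and $Q$ be polytopes with $\pi_vP=\pi_vQ=D$. A point $y\in D$ is a peak of $Q$ over $P$ if $f_Q(y)>f_P(y)$ and, for some $\xi\in v^\perp$, the point $y$ is the unique maximizer on $D$ of $f_Q-f_P-\ip{\xi,\cdot}$.
\end{definition}

Tilting a difference of concave functions and examining its maximum is the usual way to prove maximum and comparison principles for the Monge--Amp\`ere equation, going back to Aleksandrov; see \citet{gutierrez2001}. Here the equality of X-rays lets us use the same maximum twice, once on the top and once on the bottom.

\begin{lemma}\label{lem:peak}
Let $P$ and $Q$ be polytopes with $\pi_vP=\pi_vQ$.
\begin{enumerate}[label=(\alph*)]
\item If $f_Q>f_P$ at some point, then there is a peak of $Q$ over $P$.
\item If $y$ is a peak, then $q=y+f_Q(y)v$ is a vertex of $Q$.
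\item If, in addition, some polytope $R$ satisfies $X_vR=X_vP$ and $q\in R\subset Q$, then $p=y+g_P(y)v$ is a vertex of $P$, and $p\neq q$.
\end{enumerate}
\end{lemma}

The proof is in Appendix \ref{app:geometry}. For uniqueness we only need the case $R=Q$, while the general case is used for the algorithm in Section \ref{sec:algorithm}.

\begin{proposition}\label{prop:pair}
If $P\neq Q$ are polytopes with $X_vP=X_vQ$, then some line parallel to $v$ contains two distinct points, of which one is a vertex of $P$ and the other a vertex of $Q$.
\end{proposition}

\begin{proof}
The two polytopes have the same projection, and $f_P-g_P=f_Q-g_Q$. Since $P\neq Q$, it follows that $f_P\neq f_Q$. After exchanging $P$ and $Q$ if necessary, we have $f_Q>f_P$ at some point. Now apply Lemma \ref{lem:peak} with $R=Q$.
\end{proof}

\section{Successive Determination}\label{sec:main}

We can now answer the question raised in the introduction.

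\begin{theorem}\label{thm:main}
Let $d\geq3$, let $P\subset\bbR^d$ be a polytope, let $u$ be any direction, and let $v$ be admissible for $X_uP$. If a convex body $K$ satisfies
$$X_uK=X_uP\quad\text{and}\quad X_vK=X_vP,$$
then $K=P$. In particular, the polytopes in $\bbR^d$ are successively determined by two X-rays.
\end{theorem}

\begin{proof}
Since $S_uK=S_uP$, Lemma \ref{lem:nodes} shows that $K$ is a polytope and that all vertices of $K$ and of $P$ lie in $\Lambda$. If $K\neq P$, Proposition \ref{prop:pair} gives two distinct points of $\Lambda$ on a line parallel to $v$, contradicting \eqref{eq:separate}. The last statement follows because admissible directions exist and depend only on $X_uP$.
\end{proof}

The next proposition shows that the number two, the successive choice and the restriction to polytopes are all necessary. Its proof, in Appendix \ref{app:main}, uses the familiar device of shearing a symmetric body in two opposite ways.

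\begin{proposition}\label{prop:sharp}
Let $d\geq2$, and let $u$ and $v$ be any directions.
\begin{enumerate}[label=(\alph*)]
\item No polytope is determined among polytopes by its X-ray in the direction $u$, even up to congruence.
\item There are two distinct polytopes with the same X-rays in the directions $u$ and $v$.
\item There are two distinct ellipsoids that have the same X-ray in the direction $v$, and whose X-rays in the direction $u$ both equal that of the unit ball. Hence convex bodies are not successively determined by two X-rays.
\end{enumerate}
\end{proposition}

\begin{remark}
We add three comments on Theorem \ref{thm:main}.
\begin{enumerate}
\item No bound on the number of vertices and no general position of $P$ is assumed. Faces of $P$ may be parallel to $u$ or to $v$. The experimenter need not even know beforehand that the convex body is a polytope, since by Lemma \ref{lem:nodes} the first X-ray decides this.
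\item For each fixed $P$ and $u$, almost every $v$ is admissible. Thus a second direction drawn uniformly at random, without looking at the first X-ray, determines $P$ with probability one. This does not conflict with Proposition \ref{prop:sharp}(b), where the polytopes are chosen after the directions.
\item The assumption $d\geq3$ is used only to find an admissible direction. In the plane there is none, in agreement with the need for a third X-ray there.
\end{enumerate}
\end{remark}

\section{Stability}\label{sec:stability}

We next ask whether a convex body whose X-rays are close to those of $P$ must be close to $P$. X-rays can jump at the boundary of their support, so the uniform norm is not a suitable measure of closeness. We compare them through their symmetrals, by setting
$$\Delta(K,P)=\dH(S_uK,S_uP)+\dH(S_vK,S_vP).$$

\begin{theorem}\label{thm:stability}
Let $P$, $u$ and $v$ be as in Theorem \ref{thm:main}. There is a constant $C=C(P,u,v)$ such that every convex body $K\subset\bbR^d$ satisfies
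\begin{equation}\label{eq:stability}
\dH(K,P)\leq C\,\Delta(K,P).
\end{equation}
\end{theorem}

\textit{Proof sketch:} Write $\Delta=\Delta(K,P)$. The first X-ray forces $K$ to lie within $O(\Delta)$ of the convex hull of a finite set $Z\subset\Lambda$. Suppose that, in the direction $v$, the top of $K$ exceeds that of $P$ by an amount $M$ much larger than $\Delta$. Regard the maximum of the tilted difference of the tops as a function of the tilt. Up to $O(\Delta)$, this function can be computed from the points of $Z$, and also from the lower vertices of $P$. Comparing the slopes of the two expressions yields a point $q\in Z$ that lies at least $M/2$ above the top of $P$ and within $O(\Delta/M)$ of a lower vertex $p$. This forces the chord through $p$ to have length zero, so that $\pi_vp$ is a vertex of $\pi_vP$. The support of the second X-ray then places $q$ within $O(\Delta)$ of $p$, a contradiction. The complete proof is in Appendix \ref{app:stability}.

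\begin{remark}
The following points help to interpret the bound.
\begin{enumerate}
\item The body $K$ is arbitrary. It need not be a polytope, nor be close to $P$.
\item The exponent one is optimal. For $K=(1+\delta)P$, both $\dH(K,P)$ and $\Delta(K,P)$ are of order $\delta$.
\item Suppose that both symmetrals of $P$ are measured with Hausdorff error at most $\delta$. Any convex body that fits the measurements equally well lies within $4C\delta$ of $P$. Since a random $v$ is almost surely admissible, this conclusion does not require exact knowledge of the first X-ray.
\item The constant depends on $P$, $u$ and $v$, in particular through $\kappa$ in \eqref{eq:separate}. We do not claim a bound that is uniform over polytopes.
\end{enumerate}
\end{remark}

\section{Reconstruction algorithm}\label{sec:algorithm}

Let $P$, $u$ and $v$ be as in Theorem \ref{thm:main}. Let $y_1,\dots,y_n$ be the nodes of $X_vP$, and put $H_j=X_vP(y_j)$. By Lemma \ref{lem:nodes}, applied in both directions, the vertices of $P$ belong to
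$$T_0=\{z\in\Lambda:\ \pi_vz\in\{y_1,\dots,y_n\}\}.$$
By \eqref{eq:separate}, this set has at most $n$ points. One could try all of its subsets, but that takes exponential time. We shall instead remove false candidates one at a time.

The first step is a linear description of all bodies having the second X-ray. Write the upper facets of $S_vP$ as inequalities $t\leq h_k(x)/2$ for the point $x+tv$, where $h_1,\dots,h_m$ are affine functions on $v^\perp$. Then $X_vP=\min_kh_k$ on $\pi_vP$. Consider the system
\begin{equation}\label{eq:lp}
0\leq a_k(y_j)-s_j\leq h_k(y_j)-H_j\qquad(j\in[n],\ k\in[m]),
\end{equation}
whose unknowns are $s\in\bbR^n$ and affine functions $a_1,\dots,a_m$ on $v^\perp$. Put
$$R(s)=\conv\{y_j+s_jv,\ y_j+(s_j-H_j)v:\ j\in[n]\}.$$

\begin{lemma}\label{lem:lp}
The convex bodies $R$ with $X_vR=X_vP$ are exactly the sets $R(s)$ arising from solutions of \eqref{eq:lp}. For such a solution, $y_j+tv\in R(s)$ if and only if $s_j-H_j\leq t\leq s_j$.
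\end{lemma}

Given $T\subset T_0$, call a point $z\in T$ \textit{supported in $T$} if some convex body $R$ satisfies
$$X_vR=X_vP\quad\text{and}\quad z\in R\subset\conv T.$$
By Lemma \ref{lem:lp}, deciding this is a linear feasibility problem. One adds to \eqref{eq:lp} the two inequalities expressing $z\in R(s)$, and requires each of the $2n$ generating points of $R(s)$ to be a convex combination of $T$, with the coefficients as further unknowns.

\medskip
\textit{The algorithm:}
\begin{enumerate}
\item Take the X-ray in the direction $u$, and let $N$ be its number of nodes.
\item Take the X-ray in the direction $v=(1,\ell,\dots,\ell^{d-1})$, where $\ell$ is the first integer in $\{0,1,\dots,N(N-1)\}$ for which $v$ is admissible.
\item Set $T=T_0$. While some point of $T$ is not supported in $T$, delete it from $T$.
\item Output the vertices of $\conv T$.
\end{enumerate}

\begin{theorem}\label{thm:algorithm}
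Let $d\geq3$. For every polytope $P\subset\bbR^d$ and every direction $u$, the algorithm is well defined and outputs the vertices of $P$. Suppose that $u$ and $P$ are rational, and that each X-ray is supplied as the list of vertices and facet inequalities of its symmetral. Then the running time is polynomial in the total bit size of these data, with $d$ as part of the input.
\end{theorem}

\textit{Proof sketch:} Points of $P$ are never deleted, because $P$ itself supports them. If $\conv T$ is larger than $P$, then a peak gives a vertex of $\conv T$ outside $P$, and Lemma \ref{lem:peak}(c) together with \eqref{eq:separate} shows that it is not supported. The details are in Appendix \ref{app:algorithm}.

\begin{remark}
The running time is measured against the size of the X-rays. For fixed $d$, this size is polynomial in the size of $P$ and $u$. When $d$ grows, the lists describing a symmetral can be much longer than the vertex list of $P$.
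\end{remark}

\section{Conclusion}\label{sec:conclusion}

We have shown that two successive X-rays determine a convex polytope in every dimension $d\geq3$. Together with the planar theorem of \citet{es1988}, this gives the exact number of ordinary X-rays needed in all dimensions. The same comparison of a top with a bottom also led to Lipschitz stability among all convex bodies and to reconstruction in polynomial time.

Our results concern one-dimensional X-rays only. The argument relies on the X-ray being the difference of a concave and a convex function, and it does not address successive determination by $k$-dimensional X-rays for $k\geq2$. It would also be of interest to find the optimal stability exponent when the X-rays are compared in $L^1$, and to choose the second direction so that the constant in \eqref{eq:stability} is as small as possible.

\newpage
\begin{appendices}

\section{Proofs in Section \ref{sec:geometry}}\label{app:geometry}

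\subsection{Proof of Lemma \ref{lem:nodes}}
\begin{proof}
Write $H=X_wK$, and let $x\in\pi_wK$.

\textit{Part (a):} The point $x+\frac12H(x)w$ is a convex combination of vertices of $S_wK$. Each vertex has the form $x_i+tw$ with $t\leq\frac12H(x_i)$. Hence $x=\sum_i\lambda_ix_i$ for some convex weights with $H(x)\leq\sum_i\lambda_iH(x_i)$. Concavity of $H$ on $\pi_wK$ gives the reverse inequality.

\textit{Part (b):} With the same weights, concavity of $f_K$ and of $-g_K$ gives
$$f_K(x)\geq\sum_i\lambda_if_K(x_i),\qquad -g_K(x)\geq-\sum_i\lambda_ig_K(x_i).$$
By (a), the sum of these two inequalities is an equality, so each of them is an equality. Thus both endpoints of the chord over $x$ lie in the stated convex hull. The opposite inclusion is clear.
\end{proof}

\subsection{Proof of Lemma \ref{lem:peak}}
\begin{proof}
Let $D=\pi_vP=\pi_vQ$ and $\varphi=f_Q-f_P$.

\textit{Part (a):} Cover $D$ by finitely many convex polytopes contained in $D$, on each of which $\varphi$ is affine. Let $Y$ be the set of all their vertices, and let $M=\max_D\varphi>0$. Choose $\xi\in v^\perp$ so that $|\ip{\xi,x}|<M/2$ on $D$ and so that $\varphi-\ip{\xi,\cdot}$ takes distinct values on $Y$. This is possible because the second condition excludes only finitely many hyperplanes.

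Let $y$ be the point of $Y$ with the largest value. Any $x\in D\setminus\{y\}$ is a convex combination of the vertices of a piece containing it, with positive weight on some vertex other than $y$. So $y$ is the unique maximizer of $\varphi-\ip{\xi,\cdot}$ on $D$. The maximum exceeds $M/2$, and therefore $\varphi(y)>0$.

\textit{Part (b):} Let $\xi$ be as in the definition of a peak. Suppose that $q$ is the midpoint of distinct points $y_\pm+t_\pm v$ of $Q$, with $y_\pm\in D$. Since $q$ is the highest point of its chord, $y_+\neq y_-$. Moreover,
$$f_Q(y)=\frac{t_++t_-}{2}\leq\frac{f_Q(y_+)+f_Q(y_-)}{2},\qquad f_P(y)\geq\frac{f_P(y_+)+f_P(y_-)}{2}.$$
So the value of $\varphi-\ip{\xi,\cdot}$ at $y$ is at most the average of its values at $y_+$ and $y_-$. This contradicts the uniqueness of the maximizer.

\textit{Part (c):} We have $\pi_vR=D$. Since $q\in R\subset Q$, we also have $f_R\leq f_Q$ on $D$, with equality at $y$. Hence $y$ is the unique maximizer of
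$$f_R-f_P-\ip{\xi,\cdot}=g_R-g_P-\ip{\xi,\cdot},$$
where the equality holds because $X_vR=X_vP$.

Suppose that $p$ is the midpoint of distinct points $y_\pm+t_\pm v$ of $P$. Since $p$ is the lowest point of its chord, $y_+\neq y_-$. Now
$$g_P(y)=\frac{t_++t_-}{2}\geq\frac{g_P(y_+)+g_P(y_-)}{2},\qquad g_R(y)\leq\frac{g_R(y_+)+g_R(y_-)}{2},$$
which again contradicts uniqueness. Finally, $p\neq q$ because $g_P(y)\leq f_P(y)<f_Q(y)$.
\end{proof}

\section{Proofs in Section \ref{sec:main}}\label{app:main}

\subsection{Proof of Proposition \ref{prop:sharp}}
\begin{proof}
We may assume that $\norm{u}=1$. For a unit vector $e\in u^\perp$ and $\lambda\in\bbR$, the shear $A_\lambda z=z+\lambda\ip{z,e}u$ translates each line parallel to $u$ along itself. It therefore preserves X-rays in the direction $u$. For any convex body $K$, the diameter of $A_\lambda K$ tends to infinity with $\lambda$. This proves (a), and also (b) and (c) when $v$ is parallel to $u$.

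Otherwise, rescale $v$ so that $v=e+au$, with $e\in u^\perp$ a unit vector. Let $W$ be either the unit ball or the cube $[-1,1]^d$ in an orthonormal basis containing $u$ and $e$. Put $K_\pm=A_{a\pm1}W$, so that $X_uK_+=X_uK_-=X_uW$. The two bodies are distinct, since their chords over $e/2$ have the different midpoints $e/2+(a\pm1)u/2$.

Define $\rho z=z-2\ip{z,e}v$ and $\sigma z=z-2\ip{z,e}e$. Then
$$\rho A_{a+1}z=z-2\ip{z,e}e+(1-a)\ip{z,e}u=A_{a-1}\sigma z.$$
Since $\sigma W=W$, it follows that $\rho K_+=K_-$. As $\ip{v,e}=1$, the map $\rho$ acts as a reflection on each line parallel to $v$. Hence $X_vK_+=X_vK_-$.

The cube gives (b). The ball gives (c), because it does not depend on $v$: if the first X-ray is that of the unit ball, then every second direction leaves two possibilities.
\end{proof}

\section{Proofs in Section \ref{sec:stability}}\label{app:stability}

\subsection{Comparing slopes}

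We need the following elementary fact about convex piecewise affine functions.

\begin{lemma}\label{lem:slopes}
Let $\alpha$ and $\beta$ be functions on $\bbR^k$, each the maximum of a list of at most $J$ affine functions. Suppose that $|\alpha-\beta|\leq\eta$ on $B(0,\rho)$. Then there are a point $\xi\in B(0,\rho)$ and one function from each list, attaining the respective maximum at $\xi$, whose gradients differ by at most $C(k,J)\,\eta/\rho$.
\end{lemma}

\begin{proof}
Two distinct functions from the same list agree on a hyperplane or nowhere. This gives at most $J^2$ hyperplanes. For a small enough $c=c(k,J)\in(0,1/2)$, their closed $c\rho$-neighborhoods occupy less than the full volume of $B(0,\rho/2)$. So some ball $B(\xi,c\rho)\subset B(0,\rho)$ meets none of the hyperplanes. On this ball, each of $\alpha$ and $\beta$ coincides with a single function from its list. If the two gradients differ by $\gamma$, then $\alpha-\beta$ has oscillation $2c\rho\norm{\gamma}$ on the ball. This is at most $2\eta$.
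\end{proof}

\subsection{Proof of Theorem \ref{thm:stability}}
\begin{proof}
Rescaling $u$ and $v$ does not change the symmetrals, and translating $K$ and $P$ together does not change $\Delta=\Delta(K,P)$. We may therefore assume that $\norm{u}=\norm{v}=1$ and that $B(0,r)\subset P$ for some $r>0$. Throughout, the constants implied by $O(\cdot)$ depend only on $P$, $u$ and $v$.

\medskip
\textbf{Step 1: Reductions.}
For $w\in\{u,v\}$ we have $\pi_wK=\pi_wS_wK$, so $\pi_wK$ lies in a ball of radius $O(1+\Delta)$ about the origin. Since $u$ and $v$ are linearly independent, the same is true of $K$. Thus $\dH(K,P)=O(1+\Delta)$, which proves \eqref{eq:stability} when $\Delta>r/2$. The case $\Delta=0$ is Theorem \ref{thm:main}. From now on let $\epsilon=\Delta/r\in(0,1/2]$, so that $K\subset B(0,O(1))$.

Fix $w\in\{u,v\}$. Since $B(0,r)\subset S_wP$, comparing support functions gives
\begin{equation}\label{eq:sandwich}
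(1-\epsilon)S_wP\subset S_wK\subset(1+\epsilon)S_wP.
\end{equation}
We record three consequences.
\begin{enumerate}[label=(S\arabic*)]
\item $(1-\epsilon)\pi_wP\subset\pi_wK\subset(1+\epsilon)\pi_wP$.
\item $X_wK=X_wP+O(\epsilon)$ on $(1-\epsilon)\pi_wP$.
\item Every point of $K$ is within $O(\epsilon)$ of a point of $K$ that projects into $(1-\epsilon)\pi_wP$. The same holds with $P$ in place of $K$.
\end{enumerate}
Statement (S1) is the projection of \eqref{eq:sandwich}. For (S2), note that \eqref{eq:sandwich} gives
$$(1-\epsilon)X_wP\Big(\frac{x}{1-\epsilon}\Big)\leq X_wK(x)\leq(1+\epsilon)X_wP\Big(\frac{x}{1+\epsilon}\Big),$$
and that $X_wP$ is Lipschitz on $\pi_wP$. For (S3), choose a point $o$ of the body with $\pi_wo=0$, and replace $z$ by $o+\frac{1-\epsilon}{1+\epsilon}(z-o)$.

\medskip
\textbf{Step 2: Using the first X-ray.}
Let $x_1,\dots,x_N$ be the nodes of $X_uP$, and put $m_i=X_uP(x_i)$. By \eqref{eq:sandwich}, for each $i$ there is $s_i\in\bbR$ such that $K$ contains the segment
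$$I_i=\{(1-\epsilon)x_i+tu:\ s_i\leq t\leq s_i+(1-\epsilon)m_i\}.$$
Define
$$Z=\{x_i+s_iu,\ x_i+(s_i+m_i)u:\ i\in[N]\}\subset\Lambda.$$
Distinct points of $Z$ are at distance at least $c_0$, where $c_0>0$ is the least of the positive numbers among the $m_i$ and the $\norm{x_i-x_j}$. We claim that
\begin{equation}\label{eq:Z}
\dH(K,\conv Z)=O(\epsilon).
\end{equation}

Let $K_0=\conv\bigcup_iI_i\subset K$. Clearly $\dH(K_0,\conv Z)=O(\epsilon)$. By (S3), it remains to show that a point $z\in K$ with $\pi_uz=(1-\epsilon)x$ and $x\in\pi_uP$ is within $O(\epsilon)$ of $K_0$. Take weights $\lambda_i$ for $x$ as in Lemma \ref{lem:nodes}(a), applied to $P$. The segment $\sum_i\lambda_iI_i\subset K_0$ lies in the chord of $K$ through $z$ and has length $(1-\epsilon)X_uP(x)$. By (S2), the whole chord has length $X_uP(x)+O(\epsilon)$. So $z$ is within $O(\epsilon)$ of this segment, which proves \eqref{eq:Z}.

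\medskip
\textbf{Step 3: Two formulas for the tilted maximum.}
From now on, tops and bottoms refer to $v$. Write $\bar z=\pi_vz$, $D=\pi_vP$ and $D_\epsilon=(1-\epsilon)D$. Extend $f_P$ to all of $v^\perp$ as a minimum of finitely many affine functions, and set
$$\psi(z)=\ip{z,v}-f_P(\bar z).$$
This function is convex and Lipschitz on $\bbR^d$. For $\xi\in v^\perp$ with $\norm{\xi}\leq1$, let
$$\Phi(\xi)=\sup_{x\in D_\epsilon}\big[f_K(x)-f_P(x)-\ip{\xi,x}\big].$$

Equivalently, $\Phi(\xi)$ is the supremum of $\psi(z)-\ip{\xi,\bar z}$ over those $z\in K$ with $\bar z\in D_\epsilon$. By (S3) and \eqref{eq:Z}, taking the supremum over $\conv Z$ instead changes it by $O(\epsilon)$. A convex function attains its maximum over $\conv Z$ on $Z$. Therefore
\begin{equation}\label{eq:alpha}
\Phi(\xi)=\alpha(\xi)+O(\epsilon),\qquad\text{where }\alpha(\xi)=\max_{q\in Z}\big[\psi(q)-\ip{\xi,\bar q}\big].
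\end{equation}

For the second formula, let $V$ be the set of vertices $p$ of $P$ with $\ip{p,v}=g_P(\bar p)$. For $p\in V$, put $b_p=g_K((1-\epsilon)\bar p)-g_P(\bar p)$. By (S2) we have $f_K-f_P=g_K-g_P+O(\epsilon)$ on $D_\epsilon$. Since $g_P$ is Lipschitz on $D$, it follows that
$$\Phi(\xi)=\sup_{x\in D}\big[g_K((1-\epsilon)x)-g_P(x)-\ip{\xi,x}\big]+O(\epsilon).$$
At $x=\bar p$, the expression in brackets equals $b_p-\ip{\xi,\bar p}$. For general $x\in D$, write $x+g_P(x)v=\sum_p\lambda_pp$ as a convex combination of vertices of $P$ with positive weights. Each of these vertices lies in $V$, since otherwise lowering it within $P$ would produce a point of $P$ below $x+g_P(x)v$. Hence $x=\sum_p\lambda_p\bar p$ and $g_P(x)=\sum_p\lambda_pg_P(\bar p)$. By convexity of $g_K$, the expression in brackets is at most $\sum_p\lambda_p(b_p-\ip{\xi,\bar p})$. Therefore
\begin{equation}\label{eq:beta}
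\Phi(\xi)=\beta(\xi)+O(\epsilon),\qquad\text{where }\beta(\xi)=\max_{p\in V}\big[b_p-\ip{\xi,\bar p}\big].
\end{equation}

\medskip
\textbf{Step 4: A high point of $Z$ near a lower vertex of $P$.}
Let $M=\Phi(0)$, so that $M=O(1)$. We shall prove that $M\leq A\epsilon$ for a sufficiently large constant $A=A(P,u,v)$. Suppose instead that $M>A\epsilon$. Then $\epsilon=O(1/A)$. None of the implied constants below depends on $A$.

Choose a constant $c_1=c_1(P,u,v)>0$ so small that $\rho=c_1M$ satisfies $\rho\leq1$ and $\rho\norm{x}\leq M/8$ for all $x\in D\cup\pi_vZ$. By \eqref{eq:alpha} and \eqref{eq:beta}, $|\alpha-\beta|=O(\epsilon)$ on the ball of radius $\rho$ in $v^\perp$. Both $Z$ and $V$ have at most $2N$ points. Lemma \ref{lem:slopes} thus gives $\xi$ with $\norm{\xi}\leq\rho$, and points $q\in Z$ and $p\in V$, such that
$$\alpha(\xi)=\psi(q)-\ip{\xi,\bar q},\qquad\norm{\bar q-\bar p}=O(\epsilon/M)=O(1/A).$$
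Both $q$ and $p$ lie in $\Lambda$, so \eqref{eq:separate} yields
\begin{equation}\label{eq:close}
\norm{q-p}=O(1/A).
\end{equation}
Also $\Phi(\xi)\geq M-M/8$. By \eqref{eq:alpha}, for large $A$,
\begin{equation}\label{eq:high}
\psi(q)\geq\Phi(\xi)-M/8-O(\epsilon)\geq 3M/4-O(\epsilon)\geq M/2.
\end{equation}

\medskip
\textbf{Step 5: The contradiction.}
Since $p\in V$, we have $\psi(p)=-X_vP(\bar p)$. As $\psi$ is Lipschitz and $\psi(q)>0$, \eqref{eq:close} gives $X_vP(\bar p)=O(1/A)$. The set $V$ is finite and depends only on $P$ and $v$, so for large $A$ this forces $X_vP(\bar p)=0$. Thus $\psi(p)=0$, and $p$ is the only point of $P$ over $\bar p$.

It follows that $\bar p$ is a vertex of $D$. Indeed, if it were the midpoint of two distinct points of $D$, we could lift these to $P$. The midpoint of the lifts would be $p$, which is impossible for a vertex. Consequently there are a unit vector $\theta\in v^\perp$ and a constant $c_2=c_2(D)>0$ with
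\begin{equation}\label{eq:corner}
\ip{\theta,\bar p-x}\geq c_2\norm{x-\bar p}\qquad\text{for all }x\in D.
\end{equation}

By (S1) and \eqref{eq:Z}, $\dH(\conv\pi_vZ,D)=O(\epsilon)$. Let $q^*\in Z$ maximize $\ip{\theta,\bar z}$ over $z\in Z$. Then $\ip{\theta,\bar p-\bar q^*}\leq O(\epsilon)$, and $\bar q^*$ is within $O(\epsilon)$ of a point of $D$. Applying \eqref{eq:corner} to that point gives $\norm{\bar q^*-\bar p}=O(\epsilon)$. By \eqref{eq:separate}, $\norm{q^*-p}=O(\epsilon)$.

Together with \eqref{eq:close}, this shows that $\norm{q-q^*}=O(1/A)$. For large $A$ this is less than $c_0$, so $q=q^*$. But then \eqref{eq:high} gives
$$A\epsilon/2<M/2\leq\psi(q^*)\leq\psi(p)+O(\epsilon)=O(\epsilon),$$
which is false for large $A$. Hence $M\leq A\epsilon$.

\medskip
\textbf{Step 6: Conclusion.}
We have shown that $f_K\leq f_P+O(\epsilon)$ on $D_\epsilon$. The direction $-v$ is also admissible and gives the same symmetrals, so the same argument shows that $g_K\geq g_P-O(\epsilon)$ on $D_\epsilon$. By (S2), $f_K-f_P=g_K-g_P+O(\epsilon)$ there. Hence both $|f_K-f_P|$ and $|g_K-g_P|$ are $O(\epsilon)$ on $D_\epsilon$. By (S3), $\dH(K,P)=O(\epsilon)=O(\Delta)$.
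\end{proof}

\section{Proofs in Section \ref{sec:algorithm}}\label{app:algorithm}

\subsection{Proof of Lemma \ref{lem:lp}}
\begin{proof}
Let $D=\pi_vP=\conv\{y_1,\dots,y_n\}$, and suppose that \eqref{eq:lp} holds. Every generating point $x+tv$ of $R(s)$ satisfies
$$a_k(x)-h_k(x)\leq t\leq a_k(x)\qquad(k\in[m]),$$
and hence so does every point of $R(s)$. The chord of $R(s)$ over $x\in D$ therefore has length at most $\min_kh_k(x)=X_vP(x)$. On the other hand, this length is a concave function of $x\in D$ and is at least $H_j$ at $y_j$. By Lemma \ref{lem:nodes}(a), it is at least $X_vP(x)$ everywhere on $D$. So $R(s)$ is a convex body with $X_vR(s)=X_vP$. Its chord over $y_j$ has length $H_j$ and contains the two generating points over $y_j$. This gives the last assertion.

Conversely, let $X_vR=X_vP$. By Lemma \ref{lem:nodes}(b), $R=R(s)$ with $s_j=f_R(y_j)$. For each $k$ we have $f_R\leq g_R+h_k$ on $D$, where $f_R$ is concave and $g_R+h_k$ is convex. The region below the first graph and the region above the second are convex sets with non-empty disjoint interiors, so a hyperplane separates them. Both regions project onto $D$, which has interior points in $v^\perp$, so this hyperplane is not parallel to $v$. It is therefore the graph of an affine function $a_k$ with $f_R\leq a_k\leq g_R+h_k$ on $D$. Evaluating at $y_j$ gives \eqref{eq:lp}.
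\end{proof}

\subsection{Proof of Theorem \ref{thm:algorithm}}
\begin{proof}
\textbf{The second direction:} Since $d\geq3$, any three of the vectors $(1,\ell,\dots,\ell^{d-1})$ are linearly independent, by the Vandermonde determinant. Each of the at most $N(N-1)/2$ forbidden planes thus contains at most two of them. So one of the $N(N-1)+1$ vectors tried in step 2 is admissible.

\medskip
\textbf{Correctness:} We first show that $T\supset T_0\cap P$ throughout. This holds initially. Whenever it holds, $T$ contains all vertices of $P$, so $P\subset\conv T$. The choice $R=P$ then shows that every point of $T_0\cap P$ is supported in $T$, and none of them is deleted next.

The loop stops because $T_0$ is finite. At that time every point of $T$ is supported in $T$. The polytope $Q=\conv T$ contains $P$, and $\pi_vQ=\pi_vP$ because every point of $T$ lies over a node. Suppose that $Q\neq P$. After replacing $v$ by $-v$ if necessary, we have $f_Q>f_P$ at some point. By parts (a) and (b) of Lemma \ref{lem:peak}, there is a peak $y$, and $q=y+f_Q(y)v$ is a vertex of $Q$. Hence $q\in T\subset\Lambda$.

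Since $q$ is supported in $T$, there is a convex body $R$ with $X_vR=X_vP$ and $q\in R\subset Q$. It is a polytope by Lemma \ref{lem:nodes}. Part (c) of Lemma \ref{lem:peak} now gives a vertex $p\neq q$ of $P$ with $\pi_vp=\pi_vq$. Both points lie in $\Lambda$, contradicting \eqref{eq:separate}. Therefore $Q=P$.

\medskip
\textbf{Running time:} The nodes, the numbers $H_j$, the functions $h_k$, the direction $v$ and the set $T_0$ are obtained from the data by polynomially many computations in rational linear algebra. Step 3 has at most $n$ rounds, each with at most $n$ tests. Each test is a rational linear feasibility problem with $O(n^2+md)$ unknowns and $O(n^2+nm+nd)$ constraints. Its coefficients come from the quantities just listed, so their bit size does not grow from one round to the next. Step 4 takes at most $n$ further linear feasibility tests. Feasibility of a rational system of linear inequalities can be decided in time polynomial in its bit size, by Khachiyan's theorem \citep[Chapter 13]{schrijver1986}. This proves the theorem.
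\end{proof}

\end{appendices}

\end{document}
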